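\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
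\newcommand{\TT}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\SHom{\mathcal{H}\mathrm{om}}
\def\SEnd{\mathcal{E}\mathrm{nd}}
\def\SExt{\mathcal{E}\mathrm{xt}}
\def\Hilb{\mathrm{Hilb}}
\def\Quot{\mathrm{Quot}}
\def\Cone{\mathrm{Cone}}
\def\Ob{\mathrm{Ob}}
\def\GL{\mathrm{GL}}
\def\DT{\mathrm{DT}}
\def\vir{\mathrm{vir}}
\def\vd{\mathrm{vd}}
\def\at{\mathrm{at}}
\def\rk{\operatorname{rk}}
\def\tr{\operatorname{tr}}

\title{Virtual classes on Hilbert schemes of non-commutative threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider smooth non-commutative projective threefolds which are finite over their centers, and construct a deformation invariant virtual class on all of their Hilbert schemes of points. This removes the Calabi--Yau, division algebra and vanishing hypotheses from a theorem of Y.-H.~Liu. In the Calabi--Yau case, the same construction counts framed semistable modules with any Hilbert polynomial. For curves we find the exact condition: the Quot schemes of curves of a locally projective module all have perfect obstruction theories of the expected dimension if and only if its sheaf of endomorphisms is commutative. In particular, the assertion that Hilbert schemes of curves on quantum Fermat quintic threefolds have symmetric obstruction theories is false.
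\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Donaldson--Thomas invariants \cite{Tho00,MNOP} are integrals over a virtual class on the Hilbert scheme of points or curves of a smooth projective threefold. The natural obstruction theory of the Hilbert scheme is not perfect, and the virtual class is obtained by regarding a subscheme as a rank one sheaf with trivial determinant. On a Calabi--Yau threefold the resulting obstruction theory is symmetric, and the invariant is the Euler characteristic weighted by the Behrend function $\nu$ (\cite{Beh09}).

Motivated by Kanazawa's quantum Fermat quintic threefolds \cite{Kan15}, Liu \cite{Liu1} carried this construction over to modules over a sheaf of algebras. We call $(X,\cA)$ a \emph{threefold pair} if $X$ is a smooth projective threefold and $\cA$ is a locally free sheaf of $\cO_X$-algebras of global dimension $3$. For a Calabi--Yau-3 (CY3) pair, Liu constructs a symmetric obstruction theory on the moduli space $M$ of stable $\cA$-modules \cite[Theorem 6.1]{Liu1}. It gives an invariant $\DT(M)$ when there are no strictly semistable modules. If moreover the generic stalk $\cA_\eta$ is a division algebra and $H^1(X,\cA)=0$, the obstruction theory is transferred to the Hilbert schemes $\Hilb^h(\cA)$ with $\deg h\leq1$ \cite[Proposition 6.3]{Liu1}. The expectation that perfect obstruction theories exist for more general pairs is expressed in \cite[Remark 6.5]{Liu1}.

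In this paper we determine how far this theory extends. We treat the scheme $\Quot^h(\cE)$ of quotients $\cE\to\cF$ with Hilbert polynomial $h$ of any locally projective $\cA$-module $\cE$, so that $\Hilb^h(\cA)=\Quot^h(\cA)$. Its expected dimension is the locally constant function
\begin{equation}\label{eqn:vd}
\vd=\chi(\cE,\cF)+\chi(\cF,\cE)-\chi(\cF,\cF).
\end{equation}
This is the usual virtual dimension if $\cE=\cA=\cO_X$, and it is zero for CY3 pairs. For points, it turns out that no hypothesis is needed.

\begin{theorem}[= Theorem~\ref{thm:points}]\label{thm:A}
Let $(X,\cA)$ be any threefold pair and $n\geq0$ an integer. Then $Q=\Quot^n(\cE)$, and in particular $\Hilb^n(\cA)$, has a canonical almost perfect obstruction theory of rank $\vd$. The resulting class $[Q]_{\vir}$ is invariant under deformations of $(X,\cA,\cE)$. If the pair is CY3, then $\deg[Q]_{\vir}=\chi(Q,\nu_Q)$.
\end{theorem}

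Almost perfect obstruction theories are due to Kiem and Savvas \cite{KS}, and are recalled in Section~\ref{sec:framed}. Their use cannot be avoided: for the algebra $M_2(\cO_X)$ on a quintic, the obstruction theory of Theorem~\ref{thm:A} is not induced by a perfect one, and $\Hilb^4$ has no symmetric obstruction theory at all (Proposition~\ref{prop:no-global}).

The same construction removes the assumption that semistable modules are stable from the definition of $\DT(M)$. Here we use the stable pairs of Joyce and Song \cite{JS12}.

\begin{theorem}[= Theorem~\ref{thm:pairs}]\label{thm:B}
Let $(X,\cA)$ be any CY3 pair, $h\neq0$ any Hilbert polynomial, and $m\gg0$. The stable pairs $\cA(-m)\to\cF$, where $\cF$ is semistable with Hilbert polynomial $h$, form a projective scheme with a deformation invariant virtual class of dimension zero. If every such $\cF$ is stable, its degree is $(-1)^{h(m)-1}h(m)\,\DT(M)$.
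\end{theorem}

One would then like Theorem~\ref{thm:A} to hold for curves as well. It does not, and the following criterion says exactly when the desired obstruction theories exist.

\begin{theorem}[= Theorem~\ref{thm:curves}]\label{thm:C}
Let $(X,\cA)$ be any threefold pair. If $\SEnd_{\cA}(\cE)$ is commutative, then every $\Quot^h(\cE)$ with $\deg h\leq1$ has a perfect obstruction theory of rank $\vd$, which is symmetric if the pair is CY3. Otherwise, for infinitely many $h$ of degree one, $\Quot^h(\cE)$ has no perfect obstruction theory of rank $\vd$, even \'etale locally.
\end{theorem}

The first half applies, for instance, to a rank one summand of a non-commutative crepant resolution of a projective threefold, with no condition on the canonical class. The second half applies to $\Hilb^h(\cA)$ whenever $\cA$ is not commutative, and so to the generic quantum Fermat quintic. Hence \cite[Proposition 6.3]{Liu1} is incorrect for $\deg h=1$; we locate the problem in Remark~\ref{rmk:gap}. This does not affect the obstruction theory on $M$, or the degree zero invariants computed in \cite{Liu2}.

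The closest earlier results, apart from \cite{Liu1}, concern $\cA=\cO_X$. Ricolfi \cite{Ric20} constructed a perfect obstruction theory on $\Quot^n(\cE)$ under rigidity assumptions on the bundle $\cE$. Mizyuk \cite{Miz25} constructed an almost perfect one for all bundles, and computed the invariants; we do not attempt such a computation for general $\cA$. In the CY3 case, and so in Theorem~\ref{thm:B}, our construction is a form of the symmetrized pullback of Kuhn, Liu and Thimm \cite{KLT}. What allows us to drop the Calabi--Yau condition is that self-duality can be replaced by a canonical morphism $R\Hom(\cK,\cF)\to R\Hom(\cF,\cK)[2]$, where $\cK=\ker(\cE\to\cF)$. No trace or determinant is needed for this.

\subsection*{Notation}
We work over $\CC$. Modules are coherent left modules, and $\Hom$, $\Ext$ and $\chi(-,-)$ are taken over $\cA$ unless indicated otherwise. Hilbert polynomials are those of the underlying sheaves with respect to a very ample $\cO_X(1)$, and $\eta$ is the generic point of $X$. We write $\LL_S$ for the cotangent complex truncated to degrees $[-1,0]$. An obstruction theory is a morphism $\mathbb{E}\to\LL_S$ whose cone has cohomology only in degrees $\leq-2$. It is perfect if $\mathbb{E}$ is perfect of amplitude $[-1,0]$ (\cite{BF97}). The derived fiber of a complex $\mathbb{E}$ at a closed point $q$ is denoted by $\mathbb{E}_q$.

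\section{Threefold pairs}

\subsection{Local structure}

\begin{definition}
A \emph{threefold pair} consists of a smooth connected projective threefold $X$ and a sheaf $\cA$ of $\cO_X$-algebras, locally free of finite rank, whose stalks at closed points have global dimension at most $3$. It is \emph{CY3} if $\cA$ is isomorphic to $\omega_{\cA}=\SHom_{\cO_X}(\cA,\omega_X)$ as a bimodule.
\end{definition}

The CY3 pairs are those of \cite[\S3.2]{Liu1}. Other examples of threefold pairs are Azumaya algebras on smooth projective threefolds and, after pushing forward along a finite map to $\PP^3$, sheaves of twisted group algebras and of non-commutative crepant resolutions.

\begin{lemma}\label{lem:local}
Let $\cE,\cF,\cG$ be modules over a threefold pair, with $\cE$ locally projective.
\begin{enumerate}
\item Each stalk of $\SExt^i_{\cA}(\cF,\cE)$ is a direct summand of a finite sum of copies of the stalk of $\SExt^i_{\cO_X}(\cF,\cO_X)$.
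\item $\Ext^i(\cF,\cE)=0$ for $i<3-\dim\cF$, and $\Ext^i(\cF,\cG)=0$ for $i>3$.
\item $\cA$ is a finite product of algebras whose generic stalks are simple and whose centers are sheaves of normal domains.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a closed point, and consider a non-zero left or right $\cA_x$-module which is finite and free over $\cO_{X,x}$. Dividing it by a regular system of parameters raises its projective dimension by $3$, so it is projective. Thus the $\cO_{X,x}$-dual $\cE_x^\vee$ is a summand of a free right module, and $\cE_x$ is a summand of a sum of copies of $\cA_x^\vee$. Now (1) follows from the adjunction $\Ext^i_{\cA_x}(\cF_x,\cA_x^\vee)=\Ext^i_{\cO_{X,x}}(\cF_x,\cO_{X,x})$.

The first part of (2) follows from (1). We have also seen that $\omega_{\cA}$ is locally projective on both sides. So Serre duality \cite[\S3.2]{Liu1} reads $\Ext^i(\cF,\cG)^*=\Ext^{3-i}(\cG,\omega_{\cA}\otimes_{\cA}\cF)$ with an underived tensor product, which gives the second part.

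By (1), all simple modules over an affine open set have projective dimension exactly $3$. Thus the algebra of sections is homologically homogeneous. Such an algebra is a finite product of prime algebras with normal centers (\cite[Theorems 5.3 and 6.1]{BH84}; see also \cite[\S2]{SV08}). In particular the central idempotents of $\cA_\eta$ are regular everywhere, and (3) follows.
\end{proof}

\subsection{Families and Serre duality}\label{sec:families}

A family of modules over a scheme $S$ is an $S$-flat $\cA_S$-module on $X\times S$. Let $\pi:X\times S\to S$ be the projection, with $S$ quasi-projective. A family has a locally projective resolution of length $3$, because a third syzygy is $S$-flat with locally projective fibers. Hence for two families the complex
\[
R\Hom_\pi(\cF,\cG):=R\pi_*R\SHom_{\cA_S}(\cF,\cG)
\]
is perfect and commutes with base change. We denote its cohomology sheaves by $\SExt^i_\pi(\cF,\cG)$.

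For a CY3 pair, the image of $1$ in $\omega_{\cA}$ is a map $\cA/[\cA,\cA]\to\omega_X$. It defines an $\omega_X$-valued trace on endomorphisms of locally projective modules, for which the composition pairing is perfect and symmetric. Taking supertraces on resolutions and applying duality for $\pi$, we obtain perfect pairings
\begin{equation}\label{eqn:serre}
R\Hom_\pi(\cF,\cG)\otimes R\Hom_\pi(\cG,\cF)\to\cO_S[-3].
\end{equation}
They are graded symmetric and natural in $\cF$ and $\cG$, which may also be finite complexes of families.

By a \emph{deformation} of $(X,\cA,\cE)$ we mean a smooth projective morphism to a smooth connected quasi-projective base $B$, with a locally free algebra and a locally projective module on the total space, such that all fibers are threefold pairs.

\section{An obstruction theory for framed modules}\label{sec:framed}

Fix a threefold pair and a locally projective module $\cE$. A \emph{framed module} is a module $\cF$ with a morphism $s:\cE\to\cF$. A \emph{moduli scheme of framed modules} is a quasi-projective scheme $Q$ which represents an open substack of the stack of framed modules. Its points have no non-trivial automorphisms, so $s^*:\Hom(\cF,\cF)\to\Hom(\cE,\cF)$ is injective. An example is $\Quot^h(\cE)$, which is a closed subscheme of Grothendieck's Quot scheme and hence projective.

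Let $\cK=[\cE_Q\to\cF]$ be the universal complex, in degrees $0$ and $1$, and put
\[
\TT=R\Hom_\pi(\cK,\cF).
\]
Since $s^*$ is injective, the fibers $\TT_q$ have no cohomology in negative degrees. The following is an adaptation of Gillam's reduced Atiyah class \cite{Gil11}.

\begin{proposition}\label{prop:atiyah}
On the affine open subschemes $U\subset Q$ there are obstruction theories $\phi_U:\TT^\vee|_U\to\LL_U$, compatible with restriction. If $s$ is surjective, they are the restrictions of an obstruction theory $\phi:\TT^\vee\to\LL_Q$.
\end{proposition}

\begin{proof}
Consider first a family of quotients $e:\cG_S\to\cF$ of a locally projective module $\cG$, with kernel $\cN$. Embed $S$ in a smooth scheme $Y$ with ideal $I$, so that $\LL_S=[I/I^2\to\Omega_Y|_S]$. For $\widetilde{\cN}=\ker(\cG_Y\to\cF)$ we have an exact sequence
\[
0\to\cF\otimes I/I^2\to\widetilde{\cN}/I\widetilde{\cN}\to\cN\to0.
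\]
Differentiation along $Y$, followed by $e$, induces an $\cA_S$-linear map $\widetilde{\cN}/I\widetilde{\cN}\to\cF\otimes\Omega_Y|_S$ which equals $1\otimes d$ on $\cF\otimes I/I^2$. This gives a morphism
\[
\at(e):\cN\simeq\big[\cF\otimes I/I^2\to\widetilde{\cN}/I\widetilde{\cN}\big]\to\cF\otimes\pi^*\LL_S.
\]
It is functorial in $(S,Y)$, so it is independent of $Y$ and compatible with pullback. It is also compatible with restriction to a direct summand of $\cG$ which still surjects onto $\cF$.

Suppose $S=\Spec R$, and let $J$ be a finite $R$-module. Up to sign, the induced maps $\Ext^i_R(\LL_S,J)\to\Ext^i(\cN,\cF\otimes J)$ are as follows. A square-zero extension $R'$ of $R$ by $J$ is a pushout along a map $I/I^2\to J$. So it is sent to the class of
\begin{equation}\label{eqn:ob}
0\to\cF\otimes J\to\cN'/J\cN'\to\cN\to0,\qquad\cN'=\ker(\cG_{R'}\to\cF).
\end{equation}
By the local criterion of flatness, the kernels of flat liftings of $e$ to $R'$ correspond to the splittings of \eqref{eqn:ob}. In particular $\Hom(\cN,\cF\otimes J)$ classifies the liftings to $R\oplus J$. A derivation $D:R\to J$ is sent to the class of the pullback of $e$ along $1+D$.

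Now let $U=\Spec R\subset Q$. Choose a sum $\cE'$ of modules $\cA(-m)$ with $R^{>0}\pi_*\cF(m)=0$, and a map $s':\cE'_U\to\cF$, such that $e=(s,s')$ is surjective. There is an exact triangle $\cK\to\cN\to\cE'_U$. The composition of $\cK\to\cN$ with $\at(e)$ is an element of $H^0(U,\TT\otimes^L\LL_U)$, and this is $\phi_U$. Comparing two choices of $s'$ with their direct sum shows that $\phi_U$ is independent of the choice. If $s$ is surjective we can take $\cE'=0$ over all of $Q$.

As $\Ext^1(\cE'_U,\cF\otimes J)=0$, we have an exact sequence and an injection
\begin{gather*}
\Hom(\cE'_U,\cF\otimes J)\to\Hom(\cN,\cF\otimes J)\to\Hom(\cK,\cF\otimes J)\to0,\\
\Ext^1(\cN,\cF\otimes J)\hookrightarrow\Ext^1(\cK,\cF\otimes J).
\end{gather*}
For the same reason $s'$ extends to every lifting of $(\cF,s)$, and its extensions form a torsor under $\Hom(\cE'_U,\cF\otimes J)$. So $\Hom(\cK,\cF\otimes J)$ classifies the liftings of $(\cF,s)$ to $R\oplus J$. By the definition of $Q$ these correspond to derivations, so $\Hom(\phi_U,J)$ is bijective. If $\Ext^1(\phi_U,J)$ kills an extension $R'$, then \eqref{eqn:ob} splits, so $(\cF,s)$ lifts to $R'$, and the classifying map splits $R'\to R$. Thus $\Ext^1(\phi_U,J)$ is injective. Since this holds for all $J$, the morphism $\phi_U$ is an obstruction theory.
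\end{proof}

This obstruction theory is usually not perfect, since $H^2(\TT_q)$ surjects onto the kernel of $\Ext^3(\cF,\cF)\to\Ext^3(\cE,\cF)$. We will correct it under the following condition.

\begin{definition}
A framed module is \emph{non-special} if
\begin{enumerate}[(a)]
\item $\Ext^i(\cE,\cF)=0$ for $i>0$, and $\Ext^i(\cF,\cE)=0$ for $i<3$;
\item $s_*:\Ext^3(\cF,\cE)\to\Ext^3(\cF,\cF)$ is surjective.
\end{enumerate}
\end{definition}

We need almost perfect obstruction theories \cite[\S3]{KS} only for Zariski covers. Such a theory consists of a coherent sheaf $\Ob$ on $Q$, perfect obstruction theories $\mathbb{E}_\alpha\to\LL_{U_\alpha}$ on an open cover, and isomorphisms $h^1(\mathbb{E}_\alpha^\vee)\cong\Ob|_{U_\alpha}$. One requires that on each overlap there is an isomorphism of obstruction theories inducing the identity of $\Ob$.

These data form a semi-perfect obstruction theory in the sense of Chang and Li. For a surjection from a vector bundle onto $\Ob$, the local obstruction cones glue to a cone $C$ in that bundle, and $[Q]_{\vir}=0^![C]$ is independent of the surjection. For a relative theory over a smooth base, this class commutes with Gysin restriction to the fibers \cite[\S3]{CL11}.

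\begin{theorem}\label{thm:framed}
Let $Q$ be a moduli scheme of non-special framed modules.
\begin{enumerate}
\item $Q$ has a canonical almost perfect obstruction theory of rank \eqref{eqn:vd}, with $\Ob=\SExt^3_\pi(\cF,\cK)$.
\item Given a deformation over $B$ and a relative moduli scheme of non-special framed modules, projective over $B$, the virtual classes of the fibers are the Gysin restrictions of a single class on the total space.
\item If the pair is CY3 and $Q$ is projective, then $\deg[Q]_{\vir}=\chi(Q,\nu_Q)$.
\end{enumerate}
\end{theorem}

By deformation invariance we always mean property (2).

\section{Proof of Theorem~\ref{thm:framed}}

\subsection*{Local construction}
Put
\[
\HH=R\Hom_\pi(\cF,\cF),\qquad\GG=R\Hom_\pi(\cF,\cK)[2].
\]
By (a), the complexes $W=R\Hom_\pi(\cE_Q,\cF)$ and $V=R\Hom_\pi(\cF,\cE_Q)[3]$ are vector bundles. The triangle $\cK\to\cE_Q\to\cF\to\cK[1]$ induces exact triangles
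\[
W\to\TT\xrightarrow{\delta}\HH[1],\qquad V[-2]\to\HH[1]\xrightarrow{\delta'}\GG.
\]
By (b), $H^k(\GG_q)=0$ for $k\geq2$. Let $u=\delta'\delta:\TT\to\GG$, which is defined on all of $Q$.

Over an affine open subscheme $U$, call a factorization
\[
u:\TT\xrightarrow{i}\TT'\xrightarrow{p}\GG
\]
\emph{admissible} if $\Cone(i)\cong V[-1]$ and $\Cone(p)\cong W[1]$. Admissible factorizations exist. Indeed, $\Cone(u)[-1]$ is an extension of $V[-2]$ by $W$, which splits because $U$ is affine. We take $\TT'$ to be the cone of the resulting map $V[-2]\to\TT$ and apply the octahedral axiom.

For an admissible factorization and a closed point $q\in U$, we have
\begin{equation}\label{eqn:fibers}
H^k(\TT_q)\xrightarrow{\ \sim\ }H^k(\TT'_q)\quad(k\leq0),\qquad H^k(\TT'_q)\xrightarrow{\ \sim\ }H^k(\GG_q)\quad(k\geq1).
\end{equation}
So $\TT'$ is perfect of amplitude $[0,1]$, and its rank is $\rk\TT-\rk V=\vd$. The cone of $i^\vee$ is $V^\vee[2]$, hence
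\[
\phi_U\circ i^\vee:(\TT')^\vee\to\LL_U
\]
is a perfect obstruction theory. The map $h^1(p)$ identifies its obstruction sheaf with the restriction of $\Ob:=h^1(\GG)=\SExt^3_\pi(\cF,\cK)$.

\subsection*{Gluing}
Intersections of affine open subschemes of $Q$ are affine. So it suffices to compare two admissible factorizations $(\TT',i',p')$ and $(\TT'',i'',p'')$ over the same $U$.

Since $\TT'$ is a complex of projective modules in degrees $0$ and $1$, we have $\Hom(\TT',W[1])=0$. Hence there is $\gamma:\TT'\to\TT''$ with $p''\gamma=p'$. The difference $\gamma i'-i''$ is killed by $p''$. It therefore equals $wc$ for some $c:\TT\to W$, where $w:W\to\TT''$ is the fiber of $p''$. As $\Hom(V[-2],W)=0$, we can write $c=c'i'$. After replacing $\gamma$ by $\gamma-wc'$, we have
\[
\gamma i'=i'',\qquad p''\gamma=p'.
\]
By \eqref{eqn:fibers}, $\gamma$ is an isomorphism. The first equation says that $\gamma^\vee$ is a morphism of obstruction theories, and the second that it induces the identity of $\Ob$. This proves (1).

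\subsection*{Deformations}
Over a base $B$, we take $Y$ smooth over $B$ and differentiate relative to $B$ in the proof of Proposition~\ref{prop:atiyah}. With extensions of $\cO_B$-algebras in place of $\CC$-algebras, that proof gives relative obstruction theories $\TT^\vee|_U\to\LL_{U/B}$. The two steps above then give a relative almost perfect obstruction theory. The class $\at(e)$ commutes with base change, and the restriction of an admissible factorization to a fiber is admissible. So the relative theory induces the theory of (1) on each fiber, and (2) follows from \cite[\S3]{CL11}.

\subsection*{The Calabi--Yau case}
The pairing \eqref{eqn:serre} gives a global isomorphism $\GG\cong\TT^\vee[-1]$, and hence $\Ob\cong h^0(\TT^\vee)=\Omega_Q$. Both $\delta$ and $\delta'$ are induced by $\cF\to\cK[1]$. By naturality, and after fixing the sign of the isomorphism, $u$ becomes the bilinear form on $\TT$ pulled back along $\delta$ from the form on $\HH[1]$.

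Near a point $q$, represent $\HH$ by a complex of free modules whose differential vanishes at $q$. Represent the pairing by a chain map and symmetrize it. It is perfect at $q$, hence on an affine neighborhood $U$. Absorbing signs, we may thus write
\[
\HH[1]=\big[P_0\xrightarrow{a}P_1\xrightarrow{b}P_1^\vee\xrightarrow{a^\vee}P_0^\vee\big],\qquad b=b^\vee,
\]
in degrees $-1,\dots,2$. Let $\sigma:P_0\to W$ represent $\HH\to W$, and consider the self-dual complex
\[
\TT'=\big[P_0\xrightarrow{(a,\sigma)}P_1\oplus W\xrightarrow{b\oplus0}P_1^\vee\oplus W^\vee\xrightarrow{(a^\vee,\sigma^\vee)}P_0^\vee\big],
\]
with its evident isomorphism $\theta:\TT'\to(\TT')^\vee[-1]$. Omitting $W^\vee$ gives a subcomplex $i:\TT\to\TT'$, and the restriction of $\theta$ to this subcomplex is $u$. So $i$ and $p=i^\vee[-1]\circ\theta$ form an admissible factorization.

The map $(a,\sigma)$ is injective on fibers. If $N$ is its cokernel, then $\TT'\simeq[N\to N^\vee]$ with a symmetric differential. Therefore the obstruction theory on $U$ is symmetric. By the choice of $p$, the isomorphism $\Ob|_U\cong\Omega_U$ defined by its symmetric form is the restriction of the global one.

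We conclude as in \cite{Beh09}; compare \cite{Jia18}. Embed $Q$ in a smooth variety $Y$, and compute $[Q]_{\vir}=0^![C]$ using $\Omega_Y|_Q\to\Omega_Q=\Ob$. Over each $U$, the cone $C$ is the obstruction cone of a symmetric obstruction theory. By \cite[\S4]{Beh09}, the cycle of such a cone is the characteristic cycle of the Behrend function. This is a local identity of cycles, so it holds for $C$. The microlocal index formula used there now gives $\deg0^![C]=\chi(Q,\nu_Q)$. \qed

\section{Donaldson--Thomas invariants of points and of pairs}

\subsection{Hilbert schemes of points}

\begin{theorem}\label{thm:points}
For every threefold pair, every locally projective $\cE$ and every integer $n\geq0$, the conclusions of Theorem~\ref{thm:framed} hold for $\Quot^n(\cE)$.
\end{theorem}

\begin{proof}
The relative Quot scheme of a deformation is projective over the base, so we only need to check that a zero-dimensional quotient is non-special. We have $\Ext^i(\cE,\cF)=H^i(\SHom_{\cA}(\cE,\cF))=0$ for $i>0$. By Lemma~\ref{lem:local}(2), $\Ext^i(\cF,\cE)=0$ for $i<3$ and $\Ext^4(\cF,\cK)=0$. The last vanishing gives (b).
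\end{proof}

The same proof shows that Theorem~\ref{thm:framed} applies to the open locus of one-dimensional quotients with $\Ext^1(\cE,\cF)=\Ext^2(\cF,\cE)=0$.

\begin{example}
Let $\cA$ be an Azumaya algebra of rank $r^2$ on any $X$. Then $\Hilb^r(\cA)$ is a Brauer--Severi scheme $Y\to X$, and Serre duality gives $\Ob=(T_Y\otimes\omega_X)^\vee$. The degree of the virtual class is $(-1)^rr\int_Xc_3(T_X\otimes\omega_X)$.
\end{example}

The local complexes $\TT'$ cannot always be glued. The obstruction below is of the same kind as the one found in \cite{EPW01} for subcanonical subschemes of codimension $3$.

\begin{proposition}\label{prop:no-global}
Let $X$ be a smooth quintic threefold. Then $Q=\Hilb^4(M_2(\cO_X))$ has no perfect obstruction theory with obstruction sheaf isomorphic to $\Omega_Q$. In particular, it has no symmetric obstruction theory.
\end{proposition}

\begin{proof}
By Morita equivalence, $Q$ parameterizes quotients of length $2$ of the $\cO_X$-module $\cO_X^{\oplus2}$. Let $j:X^2\to Q$ send $(x_1,x_2)$ to $\cO_{x_1}\oplus\cO_{x_2}$. The complex $Lj^*\TT^\vee$ is the sum, over $k,l\in\{1,2\}$, of the derived restrictions of the ideal of $\{x=x_k\}\subset X\times X^2$ to the section $\{x=x_l\}$. Taking $h^0$ gives
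\[
j^*\Omega_Q\cong\Omega_{X^2}\oplus I_\Delta^{\oplus2},
\]
where $\Delta\subset X^2$ is the diagonal.

Suppose that $\mathbb{E}$ is an obstruction theory as in the statement, and let $\mathbb{F}=Lj^*\mathbb{E}$. Then $h^0(\mathbb{F})=j^*\Omega_Q$, and $h^{-1}(\mathbb{F})$ is the dual of $j^*h^1(\mathbb{E}^\vee)$, that is, the vector bundle $G=T_{X^2}\oplus\cO^{\oplus2}$. With Ext groups on $X^2$, consider the exact sequence
\[
\Ext^2(I_\Delta,G)\to\Ext^3(\cO_\Delta,G)\to H^3(X^2,G).
\]
The middle term is $H^0(\SExt^2(I_\Delta,G))=H^0(G|_\Delta)$, and $T_{X^2}$ does not contribute to it because $H^0(T_X)=0$. For each summand $\cO$, the second map is Serre dual to the surjection $H^3(\cO_{X^2})\to H^3(\cO_\Delta)$. So the second map is injective, and every class in $\Ext^2(I_\Delta,G)$ vanishes locally.

It follows that $\mathbb{F}$ is locally the sum of its shifted cohomology sheaves. Then $I_\Delta$ is locally a summand of a perfect complex of amplitude $[-1,0]$. This is impossible, as $I_\Delta$ has projective dimension $2$ along $\Delta$.
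\end{proof}

\subsection{Semistable modules}

Let $(X,\cA)$ be CY3 and fix $h\neq0$. We use the following results of Simpson \cite[\S\S3--4]{Sim94}, which also hold over a base. For $m\gg0$, every semistable module $\cF$ with Hilbert polynomial $h$ is $m$-regular. Put $N=h(m)$ and $\cE=\cA(-m)$. Such modules, together with a basis of $H^0(\cF(m))$, are parameterized by an open subscheme $\mathcal{R}\subset\Quot^h(\CC^N\otimes\cE)$. It has a projective good quotient $M^{ss}$ by $\GL_N$.

Following \cite{JS12}, we call $s:\cE\to\cF$ a \emph{stable pair} if $\cF$ is semistable and $s$ does not factor through a proper submodule, possibly zero, whose Hilbert polynomial is proportional to $h$.

\begin{theorem}\label{thm:pairs}
Stable pairs with Hilbert polynomial $h$ form a projective moduli scheme $P$, for which the conclusions of Theorem~\ref{thm:framed} hold. If there are no strictly semistable modules, then $\deg[P]_{\vir}=(-1)^{N-1}N\,\DT(M^{ss})$.
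\end{theorem}

\begin{proof}
A point $v\in\CC^N$ defines a framing of each module in $\mathcal{R}$. The scheme $\mathcal{R}\times\CC^N$ is affine over $M^{ss}$. Scalars act trivially on $\mathcal{R}$ and with weight one on $\CC^N$, so its sheaf of invariants is $\cO_{M^{ss}}$. Hence its GIT quotient $P$ for the character $\det$ is projective over $M^{ss}$. By \cite[Proposition 2.5]{Kin94}, a point is semistable if and only if $\det$ has non-negative weight on every one-parameter subgroup along which the point has a limit. It is stable if and only if these weights are positive for non-trivial subgroups.

A one-parameter subgroup is a grading $\CC^N=\bigoplus V_i$. Let $\cF_i\subset\cF$ be the image of $V_{\geq i}\otimes\cE$. The limit in the Quot scheme is the sum of the quotients $V_i\otimes\cE\to\cF_i/\cF_{i+1}$ (cf.\ \cite[Lemma 4.4.3]{HL10}). So a limit exists in $\mathcal{R}\times\CC^N$ if and only if $v\in V_{\geq0}$, the sum $\bigoplus\cF_i/\cF_{i+1}$ is semistable, and $V_i\cong H^0((\cF_i/\cF_{i+1})(m))$ for all $i$. For a stable pair this forces $\cF_0=\cF$, so $V_i=0$ for $i<0$, and the point is stable. Conversely, if $\cF'$ violates the stability of the pair, take $V_0=H^0(\cF'(m))$ and let $V_{-1}$ be a complement. Since $\cF'\oplus\cF/\cF'$ is semistable, hence $m$-regular, the limit exists and the weight is negative. Thus semistable points, stable points and stable pairs coincide.

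The kernel of an endomorphism of $\cF$ has Hilbert polynomial proportional to $h$. So for a stable pair $s^*:\Hom(\cF,\cF)\to\Hom(\cE,\cF)$ is injective. In particular the stabilizers are trivial, the quotient map is a principal bundle, and $P$ represents the stack of stable pairs. The same construction works over the base of a deformation.

Condition (a) follows from regularity and Serre duality, and condition (b) is dual to the injectivity of $s^*$. So Theorem~\ref{thm:framed} applies. Finally, if all semistable modules are stable, then $P\to M^{ss}$ is smooth with fibers $\PP^{N-1}$, and $\chi(P,\nu_P)=(-1)^{N-1}N\chi(M^{ss},\nu_{M^{ss}})$.
\end{proof}

\section{Quot schemes of curves}

In this section the pair $(X,\cA)$ is fixed, and we write $\cB=\SEnd_{\cA}(\cE)$. It is a locally free $\cO_X$-module.

\begin{theorem}\label{thm:curves}
The following are equivalent.
\begin{enumerate}[(i)]
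\item $\cB$ is commutative.
\item For all $h$ with $\deg h\leq1$, the scheme $\Quot^h(\cE)$ has a perfect obstruction theory of rank $\vd$.
\item For all but finitely many such $h$, it has one \'etale locally.
\end{enumerate}
If these hold and the pair is CY3, the obstruction theory in (ii) can be taken to be symmetric.
\end{theorem}

A Quot scheme over a product of algebras is a disjoint union of products of Quot schemes over the factors. By Lemma~\ref{lem:local}(3) we may therefore assume that $\cE\neq0$, that $\cA_\eta$ is simple, and that the center $\cZ$ of $\cA$ is normal. Then $\cB_\eta$ is a central simple algebra over the field $L=\cZ_\eta$, say of dimension $r^2$, and (i) means $r=1$. Clearly (ii) implies (iii).

\subsection{Commutative endomorphisms}

Suppose $r=1$. Then $\cA_\eta=\End_L(\cE_\eta)$, and $\cB=\cZ$ by normality. The following lemma takes the place of the determinant of an ideal sheaf. It is a version of the Hilbert--Burch proof that the Hilbert scheme of points of a smooth surface is smooth.

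\begin{lemma}\label{lem:HB}
Let $0\to\cK\to\cE\to\cF\to0$ be exact with $\dim\cF\leq1$. Let $\xi\in X$ have codimension $2$, and denote the stalks at $\xi$ by $A,Z,K,E,F$.
\begin{enumerate}
\item The map $\Ext^1_A(K,E)\to\Ext^1_A(K,F)$ is injective.
\item Deformations of the quotient $E\to F$ over finite local $\CC$-algebras are unobstructed.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $K$ is torsion-free over $\cO_{X,\xi}$, so $\Ext^i_A(K,A)=0$ for $i\geq2$ by Lemma~\ref{lem:local}(1). Its projective dimension is finite, hence at most one. Choose an exact sequence
\[
0\to P_1\xrightarrow{\psi}P_0\xrightarrow{c}E\to F\to0
\]
with $P_0,P_1$ projective. For a finite local $\CC$-algebra $R$, the flat deformations $K_R$ of $K$ are the cokernels of the liftings $\psi_R:P_1\otimes R\to P_0\otimes R$ of $\psi$. We claim that the inclusion $K\to E$ always lifts to $K_R\to E\otimes R$.

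At a height one prime $\fp$ of $\cO_{X,\xi}$, the map $\psi$ has a retraction $\rho_{\fp}$. The automorphism $g_{\fp}=1+(\psi_R-\psi)\rho_{\fp}$ of $P_{0,\fp}\otimes R$ satisfies $\psi_R=g_{\fp}\psi$. The algebra $\End(P_{0,\eta})$ is a matrix algebra over $L$, so $\det g_{\fp}$ is defined. Traces of elements of $\End(P_{0,\fp})$ are integral over the normal ring $Z_{\fp}$, and therefore
\[
\det g_{\fp}=\exp\tr\log g_{\fp}\in Z_{\fp}\otimes R.
\]
Put $c_{\fp}=(\det g_{\fp})\,c\,g_{\fp}^{-1}$. This lifts $c$ and satisfies $c_{\fp}\psi_R=0$.

For two primes, the automorphism $k=g_{\fp}^{-1}g_{\fp'}$ of $P_{0,\eta}\otimes R$ satisfies $k\psi=\psi$. Under Morita equivalence the cokernel $\cE_\eta$ of $\psi_\eta$ is a line over $L$, so $ck=(\det k)c$. Hence $c_{\fp}=c_{\fp'}$ at $\eta$. The module $\Hom_A(P_0,E)\otimes R$ is free over $\cO_{X,\xi}$, so it is the intersection of its localizations at height one primes. Thus the $c_{\fp}$ come from a map $P_0\otimes R\to E\otimes R$, which proves the claim.

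For $R=\CC[\epsilon]/(\epsilon^2)$, the claim says that $\Ext^1_A(K,K)\to\Ext^1_A(K,E)$ is zero. This gives (1).

For (2), let $\iota:K_R\to E\otimes R$ be the kernel of a deformation of the quotient, and let $R'\to R$ be surjective. Lift $\psi_R$ to obtain $K_{R'}$, and let $\iota':K_{R'}\to E\otimes R'$ be given by the claim. Since $E\otimes R$ is the reflexive hull of $K_R$ over $\cO_{X,\xi}$, the reduction of $\iota'$ to $R$ equals $z\iota$ for some $z\in\End_A(E)\otimes R=Z\otimes R$ congruent to $1$. After dividing $\iota'$ by a lift of $z$, it lifts $\iota$. A map of flat $R'$-modules which is injective modulo the maximal ideal has a flat cokernel, and this cokernel is the required lifting.
\end{proof}

\begin{proof}[Proof that (i) implies (ii)]
Let $Q=\Quot^h(\cE)$ and define
\[
\TT^\circ=R\pi_*\Cone\big(\cZ_Q\to R\SHom_{\cA_Q}(\cK,\cK)\big)[1].
\]
The composition $\cZ_Q\to R\SHom(\cK,\cK)\to R\SHom(\cK,\cE_Q)$ is the restriction map from $\SHom(\cE_Q,\cE_Q)=\cZ_Q$. Apply the octahedral axiom to it on $X\times Q$ and push forward. This gives an exact triangle
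\begin{equation}\label{eqn:triangle}
R\Hom_\pi(\cF,\cE_Q)[1]\xrightarrow{v}\TT\xrightarrow{j}\TT^\circ.
\end{equation}
At a closed point $q$, the morphism of complexes on $X$ underlying $v$ induces the natural map $\SExt^2(\cF,\cE)\cong\SExt^1(\cK,\cE)\to\SExt^1(\cK,\cF)$. We show that $\phi\circ j^\vee$ is a perfect obstruction theory. Its rank is $\vd$ by \eqref{eqn:triangle}.

By \eqref{eqn:triangle} and Lemma~\ref{lem:local}(2), $\TT^\circ_q$ has no cohomology in negative degrees. Next, $\SHom(\cE,\cK)$ is an ideal of $\cZ$, so the map
\[
H^3(\SHom(\cE,\cK))=\Ext^3(\cE,\cK)\to\Ext^3(\cK,\cK)
\]
factors through $H^3(\cZ)$. It is surjective because $\Ext^4(\cF,\cK)=0$. Hence $H^k(\TT^\circ_q)=0$ for $k\geq2$, and $\TT^\circ$ has amplitude $[0,1]$.

Now consider the exact sequence
\[
0\to H^0(\TT_q)\to H^0(\TT^\circ_q)\to\Ext^2(\cF,\cE)\xrightarrow{v}\Ext^1(\cK,\cF)\to H^1(\TT^\circ_q).
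\]
Let $O\subset\Ext^1(\cK,\cF)$ be the image of $\Ext^1_Q(\LL_Q,\CC_q)$ under the injection induced by $\phi$. By Nakayama's lemma, it suffices to prove for every $q$ that $v$ is injective and that its image meets $O$ only in zero. Let
\[
\lambda:\Ext^1(\cK,\cF)\to\bigoplus_\xi\Ext^1_{\cA_\xi}(\cK_\xi,\cF_\xi)
\]
be the localization at the generic points of the one-dimensional components of the support of $\cF$.

The sheaf $\SExt^2_{\cO_X}(\cF,\cO_X)$ has no non-zero subsheaf of dimension zero (\cite[\S1.1]{HL10}). By Lemma~\ref{lem:local}(1), the space $\Ext^2(\cF,\cE)=H^0(\SExt^2_{\cA}(\cF,\cE))$ therefore embeds in the sum of the stalks at the points $\xi$. So $\lambda v$ is injective by Lemma~\ref{lem:HB}(1). On the other hand, each element of $O$ is the obstruction \eqref{eqn:ob} to lifting a deformation of the quotient along a small extension of finite local algebras (\cite[Proposition 4.7]{BF97}). The sequence \eqref{eqn:ob} splits at each $\xi$ by Lemma~\ref{lem:HB}(2), so $\lambda(O)=0$. This proves both assertions.

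Finally, let the pair be CY3. At a point $q$, the restriction of \eqref{eqn:serre} from $R\Hom(\cK,\cK)$ to $R\Gamma(\cZ)$ is given by multiplication, followed by the supertrace $\cZ\to\omega_X$ of the action on $\cK$. This supertrace agrees with that of $\cE$ away from the support of $\cF$, hence everywhere. So the restriction is the Serre pairing on $R\Hom(\cE,\cE)$, which is perfect. Therefore $R\Gamma(\cZ)\otimes\cO_Q$ is an orthogonal summand of $R\Hom_\pi(\cK,\cK)$. Its complement $\TT^\circ[-1]$ inherits a perfect graded symmetric pairing with values in $\cO_Q[-3]$, so the obstruction theory is symmetric.
\end{proof}

Lemma~\ref{lem:HB} keeps the algebra fixed, and we do not assert that these virtual classes are invariant under deformations of $\cA$.

\subsection{Non-commutative endomorphisms}

Suppose $r\geq2$. We find points of the Quot scheme which require too many equations. Let $f,g\in H^0(\cO_X(d))$ cut out a curve $C$, and let $q\in Q=\Quot^h(\cE)$ be the quotient $\cF=\cE|_C$. By the Koszul resolution, the tangent space at $q$ is
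\[
T=\Hom(\cK,\cF)=H^0(\cB(d)|_C)^{\oplus2}.
\]
Write $\widehat{\cO}_{Q,q}=\CC[[T^*]]/J$, and let $J_2\subset\mathrm{Sym}^2T^*$ be the space of quadratic parts of elements of $J$.

\begin{lemma}\label{lem:commutator}
The components of the quadratic map
\[
T\to H^0(\cB(2d)|_C),\qquad(a,b)\mapsto ab-ba,
\]
belong to $J_2$.
\end{lemma}

\begin{proof}
Let $(R,\fm)$ be the quotient of $\cO_{Q,q}$ by the cube of its maximal ideal. Then $\fm/\fm^2=T^*$ and $\fm^2=\mathrm{Sym}^2T^*/J_2$. Work on an affine open subset of $X$ which trivializes $\cO_X(1)$. By flatness, the Koszul resolution of $\cF$ lifts to a resolution of the universal quotient,
\[
\cE_R\xrightarrow{(g+b',\,-f-a')}\cE_R^{\oplus2}\xrightarrow{(f+a,\,g+b)}\cE_R\to\cF_R\to0,
\]
where $a,b,a',b'$ are sections of $\cB\otimes\fm$. Since this is a complex,
\[
f(b'-b)+g(a-a')=ba'-ab'.
\]
The right side vanishes modulo $\fm^2$, and $f,g$ is a regular sequence on $\cB$ along $C$. So $(a,b)$ and $(a',b')$ have the same image $(\bar a,\bar b)$ in $(\cB|_C)^{\oplus2}\otimes T^*$. Up to sign, this image is the tautological element of $T\otimes T^*$. Restricting the equation to $C$ and using $\fm^3=0$, we get $\bar a\bar b-\bar b\bar a=0$ in $\cB|_C\otimes\fm^2$. This holds on every such open subset, and the lemma follows.
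\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
For a perfect obstruction theory on an \'etale neighborhood of $q$, the dimension of the obstruction space is at least the minimal number of generators of $J$. So its rank is at most $\dim T-\dim J_2$. We estimate this as $d\to\infty$. Let $H=c_1(\cO_X(1))$ and $\mu=(\rk\cB)H^3d^3/6$, so that $h^0(\cB(d))=\mu+O(d^2)$.

The Koszul resolution of the ideal $I_C$ gives
\begin{align*}
h^1(\cB\otimes I_C(d))&\leq2h^1(\cB)+h^2(\cB(-d))=O(1),\\
h^0(\cB\otimes I_C(2d))&\leq2h^0(\cB(d))+h^1(\cB)=2\mu+O(d^2).
\end{align*}
By the first line, $\dim T\leq2\mu+O(d^2)$.

Let $\mathcal{C}\subset\cB$ be the image of the commutator $\cB\otimes\cB\to\cB$. Its generic stalk is the kernel of the reduced trace, so $\rk\mathcal{C}=(1-r^{-2})\rk\cB\geq\frac34\rk\cB$. Apply Serre vanishing on $X\times X$ to the kernel of $\cB\boxtimes\cB\to\Delta_*\mathcal{C}$. It shows that for $d\gg0$ the commutators of elements of $H^0(\cB(d))$ span $H^0(\mathcal{C}(2d))$. By Lemma~\ref{lem:commutator}, $\dim J_2$ is at least the dimension of the span of their restrictions to $C$. Hence
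\[
\dim J_2\geq h^0(\mathcal{C}(2d))-h^0(\cB\otimes I_C(2d))\geq6\mu-2\mu+O(d^2).
\]
Thus every perfect obstruction theory near $q$ has rank at most $-2\mu+O(d^2)$.

On the other hand, $\vd=\chi(X,\cB\otimes(x+x^\vee-xx^\vee))$, where $x=(1-[\cO_X(-d)])^2$. We have $\mathrm{ch}(x+x^\vee-xx^\vee)=2d^2H^2$, so $\vd=O(d^2)$. Therefore no perfect obstruction theory of rank $\vd$ exists near $q$ for any large $d$.
\end{proof}

\subsection{Quantum Fermat quintic threefolds}

Taking $\cE=\cA$, we have $\cB=\cA^{\mathrm{op}}$. Symmetric obstruction theories have rank zero, so we obtain the following.

\begin{corollary}\label{cor:hilb}
Let $(X,\cA)$ be CY3. Then all $\Hilb^h(\cA)$ with $\deg h\leq1$ have symmetric obstruction theories if and only if $\cA$ is commutative.
\end{corollary}

A quantum Fermat quintic has generators $t_0,\dots,t_4$ and relations $t_it_j=q_{ij}t_jt_i$ and $\sum t_i^5=0$. It is generic if $q_{ij}q_{jk}\neq q_{ik}$ for all distinct $i,j,k$ \cite[\S2.3]{Liu1}. In that case $t_1t_0^{-1}$ and $t_2t_0^{-1}$ do not commute in $\cA_\eta$. So infinitely many of its Hilbert schemes of curves have no symmetric obstruction theory, although $\cA_\eta$ is a division algebra and $H^1(X,\cA)=0$.

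\begin{remark}\label{rmk:gap}
One can see directly that the map sending a quotient to its kernel is not an open immersion. For $d\gg0$, choose $a,b\in H^0(\cB(d))$ whose commutator does not vanish on $C$. The cokernel of
\[
(g+\epsilon b,\,-f-\epsilon a):\cE(-2d)\to\cE(-d)^{\oplus2}
\]
is a flat deformation of $\cK$ over $\CC[\epsilon]/(\epsilon^3)$. Modulo $\epsilon^2$ it is embedded in $\cE$ by $(f+\epsilon a,g+\epsilon b)$, so it comes from a tangent vector of $Q$. By Lemma~\ref{lem:commutator} this tangent vector does not extend to second order. The step that fails in the proof of \cite[Proposition 6.3]{Liu1} is the claim that the double dual of a deformation of $\cK$ is a deformation of $\cK^{\vee\vee}$.
\end{remark}

One might still try to count curves on a CY3 pair by the weighted Euler characteristics $\chi(\Hilb^h(\cA),\nu)$. Our last example shows that these are not deformation invariant.

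\begin{example}
Let $X$ be a general quintic. It contains a finite non-empty set of lines, each with normal bundle $\cO(-1)^{\oplus2}$ (\cite{Kat86}). Let $p:X\to\PP^3$ be the projection from a point outside $X$. A symplectic form $\beta$ on $\CC^4$ defines a self-dual rank two bundle $N_\beta$ on $\PP^3$, the null correlation bundle. It restricts to $\cO(1)\oplus\cO(-1)$ on isotropic lines and to $\cO^{\oplus2}$ on all other lines (\cite{OSS}). The algebras $\cA_\beta=\SEnd(p^*N_\beta)$ form a connected family of CY3 pairs.

Let $h(m)=2m$. By Morita equivalence, $\Hilb^h(\cA_\beta)$ parameterizes $\cO_X$-module quotients $F$ of $p^*N_\beta$ with Hilbert polynomial $m$. Modulo its zero-dimensional part $F_0$, such a sheaf is $\cO_\ell(k)$ for a line $\ell$, where $k\geq-1$ and $k+1+\mathrm{length}(F_0)=0$. So $F=\cO_\ell(-1)$, the line $p(\ell)$ is isotropic, and $\ell$ determines the quotient. The tangent space there is zero, because $\Hom_X(p^*N_\beta,F)=\CC$ and $\Ext^1_X(F,F)=0$. Hence $\chi(\Hilb^h(\cA_\beta),\nu)$ is the number of lines of $X$ with isotropic image. It is zero for general $\beta$ and positive for some $\beta$.
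\end{example}

\end{document}
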